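# Products of involutions with prescribed conjugacy classes: existence, connectedness and cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falbel–Wentworth and Schaffhauser showed that the unitary representations of a punctured sphere group that factor into Lagrangian involutions form a non-empty Lagrangian locus in the moduli space. We extend this to every involution of a simply connected compact group, and we prove that the locus is connected. The same argument proves Schaffhauser's real convexity conjecture for group-valued momentum maps. For $U(n)$ and arbitrary conjugacy classes, we show that the equivariant mod 2 cohomology ring of the Lagrangian representations is that of all representations, with degrees halved. We also determine exactly when the Lagrangian locus is the whole fixed set of the anti-symplectic involution.

## 1. Introduction

Let $G$ be a compact connected Lie group and $\tau$ an automorphism with $\tau^2=1$. Put $\hat G=G\sqcup Gt$, where $t^2=1$ and $tgt=\tau(g)$. A *reflection* is an element of order two in $Gt$. The reflections are the elements $wt$ with $w$ *symmetric*, that is, $\tau(w)=w^{-1}$. For $G=U(n)$ and $\tau(g)=\bar g$, they are the Lagrangian involutions of $\mathbb C^n$.

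For conjugacy classes $C=(C_1,\dots,C_l)$ of $G$, put
$$R_C=\{(u_1,\dots,u_l)\in C_1\times\dots\times C_l:\ u_1\cdots u_l=1\},\qquad \mathcal M_C=R_C/G .$$
A point is *irreducible* if its stabilizer is the centre of $G$. The irreducible classes form a symplectic manifold $\mathcal M_C^{\rm irr}$.

Write $w_j=u_j\cdots u_l$. If each $C_j$ is stable under $g\mapsto\tau(g)^{-1}$, then $w_j\mapsto\tau(w_j)^{-1}$ is the involution $\beta$ of [S1]. It induces an anti-symplectic involution $\hat\beta$ of $\mathcal M_C$.

Let $\Sigma=(\Sigma_1,\dots,\Sigma_l)$ be $G$-conjugacy classes of reflections, with indices read mod $l$. Define
$$\mathcal L_C(\Sigma)=\{[u]\in\mathcal M_C:\ u_j=\sigma_j\sigma_{j+1}\text{ for some }\sigma_j\in\Sigma_j\}.$$
For $U(n)$ with complex conjugation there is only one class of reflections, and we write $\mathcal L_C$ for this *Lagrangian locus*.

### Previous results

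* For $U(n)$, Falbel and Wentworth [FW] proved that $\mathcal L_C\neq\emptyset$ whenever $\mathcal M_C\ne\emptyset$. They and Schaffhauser [S1] proved that $\mathcal L_C$ is Lagrangian. In [S1] it is identified with $\mathrm{Fix}(\hat\beta)$ when some $C_j$ has simple spectrum.
* Schaffhauser [S2] extended existence and the Lagrangian property to all compact connected groups and all genera. He assumes that $\tau$ has *maximal rank*, meaning that it inverts a maximal torus. The proof rests on his real convexity theorem [S3], which has the same hypothesis. The statement for general $\tau$ is conjectured in [S3, §3.1]. Its Hamiltonian analogue is due to O'Shea and Sjamaar [OS].
* Biswas and Schaffhauser [BS] proved the Mehta–Seshadri correspondence for real and quaternionic parabolic bundles. Fu [Fu] proved that smooth moduli spaces of stable parabolic bundles of full flag type on maximal real curves have the same *total* mod 2 Betti number as their real loci.
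* Degree-halving ring isomorphisms are known for flag manifolds, Euclidean polygon spaces and many torus quotients [HHP]. Recursions for the mod 2 Betti numbers of real quotients appear in [LS] and [BH].

### New results

**Theorem 1.** *Let $G$ be simply connected, and let $\tau$, $C$ and $\Sigma$ be arbitrary.*

*(a) $\mathcal L_C(\Sigma)\neq\emptyset$ if and only if $\mathcal M_C\ne\emptyset$ and $C_j\subset\Sigma_j\Sigma_{j+1}$ for every $j$.*

*(b) In that case $\mathcal L_C(\Sigma)$ is connected.*

*(c) If moreover $\mathcal M^{\rm irr}_C\neq\emptyset$, then $\mathcal L_C(\Sigma)\cap\mathcal M_C^{\rm irr}$ is a Lagrangian submanifold, and it is dense in $\mathcal L_C(\Sigma)$.*

Taking all $\Sigma_j$ equal, (a) determines the possible side lengths of closed polygons in every simply connected compact symmetric space $G/G^\tau$. The conditions are the Teleman–Woodward inequalities for $G$ [TW]. To my knowledge, (b) is new even for $\tau$ of maximal rank.

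Fix a $\hat G$-invariant inner product on $\mathfrak g$. A *real quasi-Hamiltonian space* is a compact quasi-Hamiltonian $G$-manifold $(M,\omega,\mu)$ [AMM] with an involution $\beta$ satisfying
$$\beta^*\omega=-\omega,\qquad \beta(gx)=\tau(g)\beta(x),\qquad \mu(\beta x)=\tau(\mu(x))^{-1}.$$

**Theorem 2.** *Let $G$ be simply connected, $\tau$ arbitrary, and $M$ a connected real quasi-Hamiltonian space. Let $Q$ be a component of $M^\beta$, and let $P$ be the component of the set of symmetric elements that contains $\mu(Q)$. Then*
$$\mu(Q)=\mu(M)\cap P .$$
*The conjugacy classes meeting $\mu(Q)$ form the intersection of the momentum polytope with an affine subspace. For each $p\in\mu(Q)$, the image of $Q\cap\mu^{-1}(p)$ in $M/G$ is connected.*

The case $1\in P$ gives the conjecture of [S3], read componentwise as in the theorem proved there.

In the next two theorems $G=U(n)$ and $\tau(g)=\bar g$. **All cohomology has coefficients in $\mathbb F_2$.**

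**Theorem 3.** *Let $C$ be any conjugacy classes of $U(n)$ with $R_C\ne\emptyset$.*

*(a) The space $\mathcal L_C=R_C^\beta/O(n)$ is connected, $H^{\rm odd}_{U(n)}(R_C)=0$, and there is a natural ring isomorphism*
$$H^{2*}_{U(n)}(R_C)\cong H^*_{O(n)}(R_C^\beta).$$

*(b) Suppose every point of $R_C$ is irreducible. Then $\mathrm{Fix}(\hat\beta)=\mathcal L_C$, and $(\mathcal M_C,\hat\beta)$ is a conjugation space in the sense of [HHP]. In particular $H^{2*}(\mathcal M_C)\cong H^*(\mathcal L_C)$ as rings.*

Part (a) includes singular moduli spaces, and neither part restricts the eigenvalue multiplicities. For the punctured sphere, (b) refines the equality of total Betti numbers in [Fu] to an isomorphism of rings.

Write $\oplus$ for the block sum of conjugacy classes.

**Theorem 4.** *We have $\mathrm{Fix}(\hat\beta)\neq\mathcal L_C$ if and only if one can write $C_j=C'_j\oplus C'_j\oplus C''_j$, with $C'_j\subset U(m)$ and $2\le 2m\le n$, so that*
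$$\prod_j\det C'_j=1,\qquad \mathcal M^{\rm irr}_{C'\oplus C'}\ne\emptyset,\qquad \mathcal M_{C''}\neq\emptyset .$$
*(The last condition is vacuous if $2m=n$.) This occurs for $n=4$, $l=5$, with all spectra equal to $(i,i,-i,-i)$.*

So the hypothesis on the spectra in [S1, Corollary 6.11] cannot simply be dropped, contrary to the addendum that follows it. The criterion in [S2], which requires a symmetric intertwiner, is not affected.

### Method

We use Morse theory for the energy of broken geodesics. This is the loop-group version of Kirwan's theory [K], introduced by Bott, Tolman and Weitsman [BTW]. We prove what we need of it in Section 3. Section 5 uses the mod 2 Atiyah–Bott lemma, as in [AB], [LS] and [BH], and Olbermann's reformulation of conjugation spaces [Ol].

## 2. Pairs of reflections

Near a reflection $\sigma$, the reflections are the elements $e^X\sigma=e^{X/2}\sigma e^{-X/2}$ with $\mathrm{Ad}_\sigma X=-X$. So the conjugacy classes of reflections are the components of the set of reflections.

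In this section $G$ is simply connected. Then the centralizer $G^\sigma$ is connected [He, VII, Theorem 8.2], so the class $G/G^\sigma$ is simply connected. Also, $\exp$ maps a closed alcove bijectively onto the set of conjugacy classes of $G$.

The next lemma is a form of the classical description of the orbits of Hermann actions.

**Lemma 2.1.** *Let $\Sigma,\Sigma'$ be classes of reflections. Two pairs in $\Sigma\times\Sigma'$ with conjugate products are simultaneously conjugate. The conjugacy classes in $\Sigma\Sigma'$ form the intersection of an alcove with an affine subspace.*

*Proof.* Fix $(\sigma,\sigma')\in\Sigma\times\Sigma'$. Let $\mathfrak p,\mathfrak p'\subset\mathfrak g$ be their $(-1)$-eigenspaces, and let $\mathfrak a$ be maximal abelian in $\mathfrak p\cap\mathfrak p'$.

Every pair is conjugate to some $(g\sigma g^{-1},\sigma')$, where only the double coset $G^{\sigma'}gG^\sigma$ matters. A shortest geodesic from $1$ to this double coset meets it orthogonally. So we may take $g=e^X$ with $X\in\mathfrak p\cap\mathfrak p'$. This space is the $(-1)$-eigenspace of $\sigma$ on the centralizer of $\sigma\sigma'$ in $\mathfrak g$. Hence $X$ is conjugate into $\mathfrak a$ under $G^\sigma\cap G^{\sigma'}$, and every pair is conjugate to some
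$$p_A=(e^A\sigma,\sigma'),\qquad A\in\mathfrak a .$$
Choose a maximal torus containing $\exp\mathfrak a$ and $\sigma\sigma'$, and write $\sigma\sigma'=e^{\xi_0}$ in it. The product of $p_A$ is $e^{\xi_0+A}$.

Suppose an affine root hyperplane, with root $\alpha$, meets $\xi_0+\mathfrak a$ in a hyperplane $\xi_0+F$. Take $A_1\in F$, and let $L$ be the connected centralizer of $e^{\xi_0+A_1}$. The two reflections of $p_{A_1}$ induce the same involution of $L$, and $\mathfrak a$ is maximal abelian in its $(-1)$-eigenspace. Moreover $\alpha|_{\mathfrak a}$ is a restricted root of this symmetric pair. So some $k\in L$ commutes with both reflections and acts on $\mathfrak a$ as the orthogonal symmetry in $\ker\alpha$. Conjugating by $k$ shows that the conjugacy class of $p_A$ is unchanged when $A$ is mirrored in $F$.

Choose $A_0$ on none of these hyperplanes $F$, and a closed alcove $\mathcal A$ containing $\xi_0+A_0$. Represent a given pair by $p_A$ with $A$ as close to $A_0$ as possible. Then no $F$ strictly separates $A$ from $A_0$, so $\xi_0+A\in\mathcal A$. This $A$ is therefore determined by the conjugacy class of the product. The classes that occur are those of $\mathcal A\cap(\xi_0+\mathfrak a)$. ∎

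## 3. The energy function

In this section $G$ is any compact connected group. Let $\hat G$ act on $G$ by
$$g*w=gwg^{-1}\quad(g\in G),\qquad \sigma*w=\sigma w^{-1}\sigma^{-1}\quad(\sigma\in Gt).$$
The induced action on $\mathfrak g$ has $\sigma*\xi=-\mathrm{Ad}_\sigma\xi$. A reflection $\sigma$ fixes $w$ exactly when $w\sigma$ is a reflection.

Let $M$ be a real quasi-Hamiltonian space. With $t$ acting as $\beta$, it is a $\hat G$-manifold and $\mu$ is equivariant. Put $R=\mu^{-1}(1)$. We use two properties of $\omega$:
$$\iota_{X^\#}\omega=\tfrac12\mu^*(\theta^L+\theta^R\mid X),\qquad \ker\omega\cap\ker d\mu=0. \tag{1}$$
The first is an axiom. The second follows from the axiom $\ker\omega_x=\{X^\#_x:\mathrm{Ad}_{\mu(x)}X=-X\}$ and the equivariance of $\mu$.

Fix $r>0$ smaller than the injectivity radius of $G$. For $N\ge2$, let $Y=Y_N$ be the set of points $y=(x,g_1,\dots,g_{N-1})\in M\times G^{N-1}$ with
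$$E(y):=N\sum_{i=1}^N d(g_{i-1},g_i)^2<Nr^2,\qquad g_0=1,\quad g_N=\mu(x).$$
The function $E:Y\to[0,Nr^2)$ is smooth, proper and $\hat G$-invariant, and $E^{-1}(0)=R$. Put
$$Y^{\le a}=E^{-1}[0,a],\qquad X_i=\log(g_{i-1}^{-1}g_i).$$
For $\xi\in\mathfrak g$, let $T_\xi$ be the closure of $\exp\mathbb R\xi$.

We often use *sampling*. Consider a continuous family of pairs $(x,\gamma)$, where $\gamma$ is a path from $1$ to $\mu(x)$ of speed at most $\ell$. For large $N$, setting $g_i=\gamma(i/N)$ gives a continuous family in $Y_N^{\le\ell^2}$.

**Proposition 3.1.** *The critical points of $E$ are the points with $g_i=e^{i\xi/N}$ for $0\le i\le N$, where $\xi^\#_x=0$. In each $Y^{\le a}$ with $a<Nr^2$, only finitely many adjoint orbits of $\xi$ occur.*

*Let $c>0$ be a critical value, with critical set $\mathcal K$, and let $\varepsilon>0$ be small. Then $Y^{\le c+\varepsilon}$ deformation retracts onto $Y^{\le c-\varepsilon}\cup\mathcal H$, where $\mathcal H$ is compact. The pair $(\mathcal H,\mathcal H\cap Y^{\le c-\varepsilon})$ deformation retracts onto the disc and sphere bundles $(DV,SV)$ of a vector bundle $V\subset TY|_B$. Here $B\subset Y$ is a compact manifold with boundary, and:*

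1. *$\mathcal K$ is a decreasing intersection of compact deformation retracts of $B$;*
2. *the Hessian of $E$ is negative definite on $V|_{\mathcal K}$;*
3. *$\xi$ extends to a map $B\to\mathfrak g$ such that $T_{\xi(b)}$ fixes $b$ and fixes no non-zero vector of $V_b$.*

*All these objects and maps are $\hat G$-equivariant.*

*Proof.* **Step 1: critical points.** The first variation formula gives
$$\frac{dE}{2N}=\sum_{i=1}^{N-1}(X_i-X_{i+1}\mid g_i^{-1}dg_i)+(X_N\mid\mu^*\theta^L). \tag{2}$$
So $y$ is critical exactly when all $X_i$ equal some $\xi/N$ and $(\xi\mid\mu^*\theta^L)_x=0$. When all $X_i=\xi/N$, we have $\mu(x)=e^\xi$. Then $d\mu(\xi^\#_x)=0$ and $(\xi\mid\mu^*\theta^L)_x=(\iota_{\xi^\#}\omega)_x$. By (1), the second condition is equivalent to $\xi^\#_x=0$.

**Step 2: finiteness.** Let $T'\subset G$ be a torus and $X\in\mathfrak t'$. We claim that
$$I_X=\sum_i(X\mid X_i)\quad\text{is locally constant on }Y^{T'}. \tag{3}$$
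On $Y^{T'}$ all $g_i$ lie in the centralizer of $T'$, where the form $(X\mid\theta^L)$ is closed. The function $I_X$ is the integral of this form along the broken geodesic. Hence $dI_X=(X\mid\mu^*\theta^L)=\iota_{X^\#}\omega=0$.

Conjugate a critical point $y$ so that $\xi$ lies in the Lie algebra of a fixed maximal torus $T$. Let $T'$ be the identity component of the stabilizer of $y$ in $T$. Then $\xi\in\mathfrak t'$, and $(X\mid\xi)=I_X(y)$ for all $X\in\mathfrak t'$. So $\xi$ is determined by $T'$ and by the component of $Y^{T'}$ containing $y$. On a compact set there are finitely many possibilities.

**Step 3: a submanifold on which $E\ge c$.** The map $\phi=N\log g_1:Y\to\mathfrak g$ is equivariant, and $\phi(\mathcal K)$ is a finite union of adjoint orbits. Compose $\phi$ with the nearest-point projection onto this union. We get an equivariant submersion $\xi:W\to\phi(\mathcal K)$ on an invariant neighbourhood $W$ of $\mathcal K$. Let $W_\xi$ denote its fibres, and put
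$$S=\{y\in W:\ T_{\xi(y)}\text{ fixes }y\}.$$
Over each orbit, $S=G\times_{G_\xi}W_\xi^{T_\xi}$. So $S$ is a submanifold containing $\mathcal K$.

Let $\mathcal N_s$ be the sum of the non-trivial $T_\xi$-submodules of $T_sW_\xi$. Then $\mathcal N$ is an invariant complement to $TS$, and $dE$ vanishes on it by $T_\xi$-invariance.

By (3), $I_\xi=|\xi|^2=c$ on $S$ near $\mathcal K$. Therefore
$$h:=E|_S-c=N\sum_i|X_i-\xi/N|^2\ge0 .$$
By Step 1, $h$ vanishes exactly on $\mathcal K$. Critical points of $h$ are critical for $E$, so after shrinking $S$ there are none outside $\mathcal K$.

**Step 4: the Hessian is non-degenerate on $\mathcal N_y$ for $y\in\mathcal K$.** We have
$$T_yY=\mathfrak g\cdot y+(T_yY)^{T_\xi}+\mathcal N_y .$$
By invariance, the Hessian pairs $\mathcal N_y$ trivially with the first two summands. So a vector $v$ in the kernel of its restriction to $\mathcal N_y$ lies in the kernel of the full Hessian.

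The vector $d\phi(v)$ lies in $\mathfrak g_\xi$, because $v$ is tangent to $W_\xi$. It also lies in $\mathfrak g_\xi^\perp$, by $T_\xi$-equivariance. So $d\phi(v)=0$.

Let $y_s$ be a curve with velocity $v$, so that $dE_{y_s}=O(s^2)$. By (2), all $X_i=\xi/N+O(s^2)$. Hence $g_i=e^{i\xi/N}+O(s^2)$ for all $i\le N$, and $(\xi\mid\mu^*\theta^L)_{x_s}=O(s^2)$. As in Step 1, both $\iota_{\xi^\#}\omega$ and $d\mu(\xi^\#)$ are $O(s^2)$ at $x_s$. By (1), $\xi^\#_{x_s}=O(s^2)$.

Thus the $M$-component of $v$ is fixed by $T_\xi$, and its other components vanish. Since $v\in\mathcal N_y$, we get $v=0$.

**Step 5: the handle.** The Morse lemma with parameters gives a splitting $\mathcal N=\mathcal N_+\oplus\mathcal N_-$ and tubular coordinates near $\mathcal K$ in which
$$E=c+h(s)+|v_+|^2-|v_-|^2 .$$
These coordinates can be chosen equivariantly. Indeed, use Taylor's formula to write $E(s,v)-E(s,0)=\langle q(s,v)v,v\rangle$, substitute $(q(s,0)^{-1}q(s,v))^{1/2}v$ for $v$, and take the spectral decomposition of $q(s,0)$.

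Put $k=h+|v_+|^2$ and
$$\mathcal H=\{k\le\varepsilon,\ |v_-|^2\le k+\varepsilon\},\qquad B=\{s\in S:h(s)\le\varepsilon\},\qquad V=\mathcal N_-|_B .$$
Choose an invariant vector field that strictly decreases $E$ away from the critical points and equals $(-\operatorname{grad}k,\ v_-)$ near $\mathcal H$. Here the first component is lifted by an invariant metric connection on $\mathcal N_-$.

The forward flow maps $Y^{\le c-\varepsilon}\cup\mathcal H$ into its interior. Every trajectory in $Y^{\le c+\varepsilon}$ enters this set, since $\mathcal H$ is a neighbourhood of $\mathcal K$. So the entrance time is continuous and defines the first retraction. Shrinking $v_+$ to zero, while rescaling $v_-$, gives the second. The gradient flow of $h$ retracts $B$ onto $\{h\le\varepsilon'\}$ for $0<\varepsilon'<\varepsilon$, which gives assertion 1. ∎

Similarly, for small $\varepsilon>0$ the sets $Y^{\le\varepsilon}$ are equivariant deformation retracts of one another, and their intersection is $R$.

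The element $\xi(b)$ acts on $V_b$ by an invertible skew operator $A$. The complex structure $A(-A^2)^{-1/2}$ makes $V$ a Hermitian bundle. **The group $G$ acts on $V$ linearly and $Gt$ acts antilinearly**, because $\sigma*\xi=-\mathrm{Ad}_\sigma\xi$.

**Corollary 3.2.** *Let $Y^\circ$ be the union of the components of $Y$ that meet $R$. At every positive critical level, $V$ has positive rank over $B\cap Y^\circ$.*

*Proof.* Over a component of $B$ where $V\ne0$, the sphere bundle is connected. Where $V=0$, the handle is a new component. So components of sublevel sets never merge, and a component created at a positive level never meets $R$. ∎

## 4. Existence and connectedness

In this section $G$ is simply connected. For connected $M$, the fibres of $\mu$ are connected, and the conjugacy classes in $\mu(M)$ form a convex polytope in the alcove [AMM, Theorem 7.2].

**Proposition 4.1.** *Let $M$ be connected with $R\neq\emptyset$. Let $\sigma$ be a reflection with class $\Sigma$, and let $Q$ be a component of $M^\sigma$ with $\mu(Q)\subset\Sigma\sigma$. Then $G\cdot(Q\cap R)$ is non-empty and connected.*

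*Proof.* Put $Y(Q)=\{y\in Y^\sigma:x\in Q\}$. For an invariant set $A\subset Y$, put $A^\flat=G\cdot(A\cap Y(Q))$. The set $Y(Q)$ is open and closed in $Y^\sigma$, so equivariant deformations preserve $Y^\flat$.

On $Y^\sigma$ there can be handles of index one, which may join components. We show that this cannot happen on $Y^\flat$.

*Claim. If $b\in B^\flat$ and $V_b\neq0$, the fibre of $(SV)^\flat\to B^\flat$ over $b$ is non-empty and connected.*

The fibre is stable under $T_{\xi(b)}$. It is a union of real spheres $S(V_b)^{\sigma'}$, where $\sigma'$ runs over a non-empty set of reflections fixing $b$. Take two of these, $\sigma'$ and $\sigma''$, possibly equal. They act antiunitarily and preserve each eigenspace of $\xi(b)$ in $V_b$.

Inside one such eigenspace, choose an eigenspace of the unitary map $\sigma'\sigma''$. It is preserved by $\sigma'$, because $\sigma'$ is antilinear and inverts $\sigma'\sigma''$. A non-zero $\sigma'$-fixed vector in it spans a complex line preserved by both reflections.

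The unit circle of this line is a single $T_{\xi(b)}$-orbit and meets both real spheres. So it lies in the fibre. Being stable under $v\mapsto-v$, it meets every component of both spheres. This proves the claim.

By the claim and Corollary 3.2, each component of $\mathcal H^\flat$ in $Y^\circ$ is attached along a non-empty connected set. So passing a positive critical level does not change the set of components of the sublevel sets of $(Y^\circ)^\flat$. A decreasing intersection of non-empty compact connected sets is non-empty and connected. Hence the inclusion
$$R^\flat=G\cdot(Q\cap R)\hookrightarrow(Y_N^\circ)^\flat$$
is a bijection on components, for every $N$.

Take $x\in Q$ and a smooth path $\gamma$ in $\Sigma\sigma$ from $1$ to $\mu(x)$. Since $M$ is connected and $G$ is simply connected, $(x,\gamma)$ deforms smoothly to a point of $R$ with its constant path. Sampling shows that $(Y_N^\circ)^\flat\ne\emptyset$ for large $N$. So $R^\flat\neq\emptyset$.

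Now join two points of $Q\cap R$ by a smooth path in $Q$. Its image under $\mu$ is a loop in the simply connected manifold $\Sigma\sigma$. Sampling a smooth contraction of this loop joins the two points in $Y_N(Q)$ for large $N$. So they lie in the same component of $R^\flat$. As $G$ is connected, $R^\flat$ is connected. ∎

We use the following construction from [S1, §6.7]. Let $C_0$ be a conjugacy class with $t*C_0=C_0$. Then the fusion product $C_0\times M$ is a real quasi-Hamiltonian space with momentum map $w=c\,\mu(x)$. In the coordinates $(w,x)$, its involution is $(t*w,\beta x)$.

**Lemma 4.2.** *Let $\Sigma,\Sigma'$ be classes of reflections, and let $C_0\subset\Sigma\Sigma'$ be a conjugacy class. Let $\sigma$ be any reflection, and $Q$ a component of $M^\sigma$ with $\mu(Q)\subset\Sigma'\sigma$. Then $t*C_0=C_0$, and*
$$Q'=\{(w,x)\in C_0\times M:\ x\in Q,\ w\sigma\in\Sigma\}$$
*is a component of $(C_0\times M)^\sigma$.*

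*Proof.* A product $\sigma_1\sigma_2$ of reflections is fixed by $\sigma_1$ under the action $*$. So $t*C_0=C_0$.

The set $Q'$ is open and closed in the fixed set. We have $c=(w\sigma)\sigma'$, where $\sigma'=\mu(x)\sigma\in\Sigma'$. By Lemma 2.1, the fibre of $Q'\to Q$ over $x$ is exactly one orbit of the connected group $G^{\sigma'}$. So the compact set $Q'$ is non-empty and connected. ∎

**Proof of Theorem 2.** Write $P=\Sigma't$, and let $\Sigma$ be the class of $t$. Take $p\in\mu(M)\cap P$, and let $C_0$ be the class of $p^{-1}=t\cdot pt$. Apply Lemma 4.2 and Proposition 4.1 to $C_0\times M$, with $\sigma=t$. They show that
$$\{x\in Q:\ \mu(x)\text{ is conjugate to }p\}$$
is non-empty and has connected image in $M/G$.

For such an $x$, Lemma 2.1 applied to $(t,\mu(x)t)$ and $(t,pt)$ shows that $\mu(x)$ is conjugate to $p$ under $G^\tau$. This group is connected, so it preserves $Q$. The displayed set is therefore $G^\tau\cdot(Q\cap\mu^{-1}(p))$. This proves the first and last assertions. The assertion about the polytope follows from the second part of Lemma 2.1. ∎

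**Proof of Theorem 1(a) and (b).** The conditions in (a) are clearly necessary. Assume them, fix $\sigma\in\Sigma_1$, and let $M=C_1\times\dots\times C_l$. Apply Lemma 4.2 $l$ times, starting from a point. It shows that
$$Q=\{u\in M:\ \sigma_j:=w_j\sigma\in\Sigma_j\text{ for }1\le j\le l\}$$
is a component of $M^\sigma$. On $Q$ we have $\mu=\sigma_1\sigma$, $u_j=\sigma_j\sigma_{j+1}$ for $j<l$, and $u_l=\sigma_l\sigma$. So $\mathcal L_C(\Sigma)$ is the image of $Q\cap R$, and Proposition 4.1 applies. ∎

**Proof of Theorem 1(c).** Near $R$, the space $M$ is an ordinary Hamiltonian manifold with momentum map $\log\mu$ [AMM, §3.3]. The correction to $\omega$ is pulled back from the radial primitive of the Cartan 3-form in exponential coordinates. So $t$ reverses the corrected form too.

The local normal form theorem describes $R$ near an orbit $Gx$ with stabilizer $H$. It is a neighbourhood of the zero section in $G\times_H\Phi^{-1}(0)$, where $U$ is a unitary $H$-module and $\Phi:U\to\mathfrak h$ is its quadratic momentum map. If $\sigma x=x$, the model can be chosen $\sigma$-equivariantly, with $\sigma$ an antiunitary involution of $U$ [OS, §7].

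By the Kempf–Ness theorem, $\Phi^{-1}(0)/H$ is homeomorphic to the irreducible affine variety $U/\!\!/H^{\mathbb C}$. By Luna's slice theorem, the irreducible representations correspond to a Zariski open subset $\mathcal O$ of it. (See [Sw] for both.) Thus $\mathcal O$ is empty or dense, so the closure of the irreducible locus is open in $R$. Since $R$ is connected, $\mathcal O\ne\emptyset$ for every $x$.

Let $x\in Q\cap R$. The real form $U^\sigma$ is Zariski dense in $U$, so it meets the fibre over some point of $\mathcal O$. Choose $v$ of least norm in this intersection, and put $X=\Phi(v)$. Then $\mathrm{Ad}_\sigma X=-X$, so $\exp(isX)$ preserves the intersection for all real $s$. The derivative of $|\exp(isX)v|^2$ at $s=0$ is a non-zero multiple of $|X|^2$. Hence $\Phi(v)=0$.

The points $sv$, for small $s>0$, are then irreducible points of $Q\cap R$ converging to $x$. This proves density.

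If $x$ is irreducible, then $H$ acts trivially and $U$ is a symplectic chart of $\mathcal M_C$. In this chart $\mathcal L_C(\Sigma)$ contains $U^\sigma$ and is contained in $\mathrm{Fix}(\hat\beta)=U^\sigma$. So it is a Lagrangian submanifold. ∎

## 5. Cohomology for $U(n)$

From now on $G=U(n)$ and $t*w=w^T$.

If $\prod\det C_j=1$, there are unit scalars $\lambda_j$ with $\prod\lambda_j=1$ and $\lambda_jC_j\subset SU(n)$. This *rescaling* commutes with $\hat G$. The symmetric elements of $SU(n)$ are the $SO(n)$-conjugates of its diagonal elements. They form a connected set meeting every conjugacy class. So Theorem 1 applies to $\mathcal L_C$, which is therefore connected.

Suppose a unitary $g$ intertwines two tuples of symmetric unitary matrices. Then so does $\bar g$. Hence so does an invertible real matrix $\operatorname{Re}g+s\operatorname{Im}g$, and so does its orthogonal polar factor. Thus $\mathcal L_C=R_C^\beta/O(n)$.

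### 5.1 Pure spaces

We use Čech cohomology, and compute equivariant cohomology with compact approximations to classifying spaces. By continuity, we may replace $B$ by $\mathcal K$, and $Y^{\le\varepsilon}$ by $R$.

Let $\Gamma=\prod U(n_a)$, $\hat\Gamma=\Gamma\rtimes\langle t\rangle$ and $\Gamma_{\mathbb R}=\prod O(n_a)$. For a compact $\hat\Gamma$-space or pair $X$, restriction gives
$$\mathrm{res}:H^*_{\hat\Gamma}(X)\to H^*_{\Gamma_{\mathbb R}\times\langle t\rangle}(X^t)=H^*_{\Gamma_{\mathbb R}}(X^t)[z],\qquad\deg z=1 .$$
Recording the coefficients of $z^{m-j}$ for $2j\le m$ defines a natural map
$$\rho:H^m_{\hat\Gamma}(X)\to\bigoplus_{2j\le m}H^j_{\Gamma_{\mathbb R}}(X^t).$$
Call $X$ *pure* if $\rho$ is bijective for every $m$.

A *frame* is a homogeneous $\mathbb F_2[z]$-basis $(a_i)$ of $H^*_{\hat\Gamma}(X)$, with $\deg a_i=2k_i$, such that
$$\mathrm{res}(a_i)=b_iz^{k_i}+\text{lower powers of }z$$
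and $(b_i)$ is a basis of $H^*_{\Gamma_{\mathbb R}}(X^t)$.

**Lemma 5.1** (compare [Ol], [HHP]). *A space or pair is pure if and only if it has a frame. For a pure space, $H^{\rm odd}_\Gamma(X)=0$ and there is a natural ring isomorphism $\kappa:H^{2*}_\Gamma(X)\to H^*_{\Gamma_{\mathbb R}}(X^t)$.*

*Proof.* Given a frame, $\rho$ is unitriangular in the bases $a_iz^{m-2k_i}$ and $b_i$.

Conversely, let $X$ be pure. Let $F^k\subset H^{2k}_{\hat\Gamma}(X)$ be the preimage under $\rho$ of the summand $j=k$. The same triangularity gives
$$H^m_{\hat\Gamma}(X)=\bigoplus_{2k\le m}z^{m-2k}F^k ,$$
and homogeneous bases of $F=\bigoplus F^k$ are frames.

For a space, $F$ is a subring, and the leading coefficient is a ring isomorphism $F\to H^*_{\Gamma_{\mathbb R}}(X^t)$. Multiplication by $z$ is injective, so the Gysin sequence for $\Gamma\subset\hat\Gamma$ gives $H^*_\Gamma(X)=H^*_{\hat\Gamma}(X)/(z)\cong F$. ∎

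For trivial $\Gamma$, having a frame is the definition of a conjugation space. We need five standard properties.

**(P1)** A point is pure, and $\kappa$ takes Chern classes to Stiefel–Whitney classes. This says that $B\Gamma$ is a conjugation space [HHP].

**(P2)** Finite disjoint unions of pure spaces are pure, and so are their invariant open-and-closed subsets. If $X$ is pure for $\Gamma$ and $X'$ is pure for $\Gamma'$, then $X\times X'$ is pure for $\Gamma\times\Gamma'$. Indeed, products of frames are frames by Leray–Hirsch.

**(P3)** Let $L=\prod U(n_a)\subset U(n)$ be a block subgroup. If $X$ is pure for $L$, then $G\times_LX$ is pure for $G$. This holds because $(G\times_LX)^t=O(n)\times_{L_{\mathbb R}}X^t$.

**(P4)** If $X$ is pure for $G$, so is $X\times G/L$. Choose monomials in the Chern classes of the tautological bundles that form a basis of $H^*(G/L)$. By Borel's presentations, the same monomials in Stiefel–Whitney classes form a basis of $H^*(O(n)/L_{\mathbb R})$. Lift them by (P1) and multiply by a frame of $X$. By Leray–Hirsch, the result is a frame.

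**(P5)** Let $V$ be an equivariant Hermitian bundle of rank $d$ on a pure space, with $t$ acting antilinearly. Then $(DV,SV)$ is pure. Indeed, over $X^t$ we have $V=V^t\oplus iV^t$. So the Thom class of $V$ restricts to that of $V^t$ times
$$z^d+\mathrm w_1(V^t)z^{d-1}+\dots+\mathrm w_d(V^t),$$
where $\mathrm w_i$ are the equivariant Stiefel–Whitney classes. A frame of $X$ multiplied by the Thom class is therefore a frame.

### 5.2 Passing critical levels

Let $M=C_1\times\dots\times C_l$, or a point. Each critical set $\mathcal K$ is a finite disjoint union of spaces $G\times_LR_\xi$. Here $\xi$ is diagonal, its centralizer $L=\prod_{a=1}^kU(n_a)$ is a block subgroup, and
$$R_\xi=\Big\{u\in\prod_j(C_j\cap L):\ u_1\cdots u_l=e^\xi\Big\}. \tag{4}$$

**Lemma 5.2.** *Let $Y'$ be an invariant union of components of $Y$ containing $R$. Suppose that all critical sets of positive energy in $Y'$ are pure. Then, for each regular value $a>0$, the inclusion $R\subset Y'^{\le a}$ induces isomorphisms on $\ker\rho$ and on $\operatorname{coker}\rho$.*

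*Proof.* Let $c>0$ be a critical value and put $Y_\pm=Y'^{\le c\pm\varepsilon}$. By Proposition 3.1, excision and (P5), the pair $(Y_+,Y_-)$ is pure.

We first show that the mod 2 Euler class $e$ of $V^t$ is not a zero divisor in $H^*_{L_{\mathbb R}}(R_\xi^t)$. The central subgroup $D=\{\pm1\}^k$ of $L_{\mathbb R}$ acts trivially on $R_\xi$. At a point $y\in R_\xi$, the space $T_yY$ is a submodule of a sum of copies of $\mathfrak u(n)$, for the centre of $L$. Since $V_y$ has no non-zero $T_\xi$-fixed vector, it lies in the off-diagonal blocks. So it has no non-zero $D$-fixed vector either.

Multiplication $D\times L_{\mathbb R}\to L_{\mathbb R}$ induces a split injective ring map
$$H^*_{L_{\mathbb R}}(R^t_\xi)\to H^*(BD)\otimes H^*_{L_{\mathbb R}}(R_\xi^t).$$
On each component, the image of $e$ is $p\otimes1$ plus terms of positive degree in the second factor. Here $p$ is a product of non-zero linear forms in the polynomial ring $H^*(BD)$. Comparing terms of lowest degree in the second factor shows that $e$ is not a zero divisor.

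It follows that $H^*_{O(n)}(Y_+^t,Y_-^t)\to H^*_{O(n)}(Y_+^t)$ is injective. Since $\mathrm{res}$ is injective on a pure pair, $H^*_{\hat G}(Y_+,Y_-)\to H^*_{\hat G}(Y_+)$ is injective too. So both long exact sequences break into short exact sequences.

The map $\rho$ is bijective on the relative terms. By the snake lemma, $Y_-\subset Y_+$ induces isomorphisms on its kernel and cokernel. There are finitely many critical levels below $a$, so the lemma follows. ∎

Let $\Omega_N$ denote $Y_N$ when $M$ is a point. Its critical sets are unions of flag manifolds $G/L$, which are pure by (P1) and (P3). By Lemma 5.2, **$\Omega_N^{\le a}$ is pure** for every regular value $a$.

**Lemma 5.3.** *For suitable $N$ and a regular value $b$, the inclusion $R_C\subset Y_{2N}^{\le b}$ is equivariantly homotopic to a map that factors through a pure space.*

*Proof.* Choose a logarithm of each distinct eigenvalue of $C_j$. This gives an adjoint orbit $O_j$ such that $\exp:O_j\to C_j$ is a diffeomorphism. On $[0,1]\times\prod O_j$, put
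$$w_j(s)=e^{sA_j}\cdots e^{sA_l},\qquad w_{l+1}(s)=1,$$
and let $t$ act by
$$A_j\mapsto\big(w_{j+1}(s)^{-1}A_j\,w_{j+1}(s)\big)^T .$$
By descending induction on $j$, this sends $w_j(s)$ to $w_j(s)^T$. It follows that it is an involution and that it extends conjugation to an action of $\hat G$.

The fibre over $s=1$ is $M$. The fibre over $s=0$ is a product of flag manifolds, with $t$ acting by complex conjugation of flags. Integrating an invariant lift of $\partial_s$ identifies the fibres equivariantly.

This has two consequences. First, $M\times\Omega_N^{\le a}$ is pure by (P4). Second, $w_1(s)$ gives a smooth equivariant homotopy $\mu_s:M\to G$ with $\mu_0\equiv1$ and $\mu_1=\mu$.

Let $\ell$ bound the speeds of the paths $s\mapsto\mu_s(x)$. Take $N$ large, and regular values $a>\ell^2$ and $b>4a$. Define equivariant maps
$$R_C\xrightarrow{\ f\ }M\times\Omega_N^{\le a}\xrightarrow{\ g\ }Y_{2N}^{\le b}.$$
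The map $f$ sends $x$ to $x$ together with the sampled loop $s\mapsto\mu_{1-s}(x)$. The map $g$ appends the sampled path $s\mapsto\mu_s(x)$ to a loop.

The path of $g(f(x))$ runs along a curve and then retraces it. Shortening the curve gives an equivariant homotopy from $g\circ f$ to the inclusion, inside $Y_{2N}^{\le b}$. ∎

**Proof of Theorem 3(a).** By Lemma 5.1, it suffices to show that every $R_C$ is pure. We use induction on $n$. The empty space is pure.

In the space $Y=Y_{2N}$ of Lemma 5.3, let
$$Y'=\Big\{y:\ \sum_i\operatorname{tr}X_i=0\Big\}.$$
This set is $\hat G$-invariant and contains $R_C$. It is open and closed by (3), applied to the centre of $U(n)$.

At a critical point of positive energy in $Y'$, the element $\xi$ is non-zero and traceless. So every block in (4) has size $n_a<n$. For $n=1$ there are no such points.

Absorb the element $e^\xi$, which is central in $L$, into $u_1$. This identifies $R_\xi$ equivariantly with a finite disjoint union of products of spaces $R_{C'}$ for the groups $U(n_a)$. By induction, (P2) and (P3), the critical sets of positive energy in $Y'$ are pure.

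By Lemma 5.2, the inclusion $R_C\subset Y'^{\le b}$ induces isomorphisms on $\ker\rho$ and $\operatorname{coker}\rho$. By Lemma 5.3, it factors up to homotopy through $g^{-1}(Y')$, which is pure by (P2). So these isomorphisms are zero maps, and $R_C$ is pure. ∎

## 6. The full fixed set and the smooth case

**Proof of Theorem 4.** A class $[u]$ is fixed by $\hat\beta$ exactly when some antiunitary map $J$ satisfies
$$Jw_jJ^{-1}=w_j^{-1}\quad\text{for all }j. \tag{5}$$
It is Lagrangian exactly when one can take $J^2=1$. If $u$ is irreducible, Schur's lemma shows that $J$ is unique up to a unit scalar and that $J^2=\pm1$. The sign is independent of $J$, and we call $u$ *real* or *quaternionic* accordingly.

A representation in $\mathrm{Fix}(\hat\beta)$ is a sum of real irreducibles, quaternionic irreducibles, and pairs $v\oplus\beta v$. Summands of the first and third kinds are Lagrangian. So a non-Lagrangian fixed point has a quaternionic irreducible summand, of some dimension $2m$.

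On that summand, $w_jJ$ has square $-1$. So it is complex conjugation followed by an antisymmetric unitary matrix $A_j$. We have $u_j=A_jA_{j+1}^{-1}$, with indices mod $l$, and therefore
$$\det(\lambda-u_j)=\left(\frac{\operatorname{Pf}(\lambda A_{j+1}-A_j)}{\operatorname{Pf}A_{j+1}}\right)^2 .$$
The class of $u_j$ on this summand is thus $C_j'\oplus C_j'$, with $\det C_j'=\operatorname{Pf}A_j/\operatorname{Pf}A_{j+1}$. These determinants have product $1$. This proves necessity.

Conversely, assume the three conditions, and rescale so that $C_j'\subset SU(m)$. Let $J_0(x,y)=(-\bar y,\bar x)$ on $\mathbb C^m\oplus\mathbb C^m$. Consider $SU(2m)$ with the involution $\tau(g)=J_0gJ_0^{-1}$, and let $\Sigma$ be the class of its reflection $t$.

The involution $\tau$ inverts $\operatorname{diag}(b,b)$ for every diagonal $b\in SU(m)$. So $\operatorname{diag}(b^2,b^2)\in\Sigma\Sigma$, and hence $C_j'\oplus C'_j\subset\Sigma\Sigma$. By Theorem 1(a) and (c), there is an irreducible $v\in R_{C'\oplus C'}$ satisfying (5) with $J=J_0$. It is quaternionic, and remains so when the rescaling is undone.

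Choose a Lagrangian $v''\in R_{C''}$. Then $v\oplus v''$ defines a point of $\mathrm{Fix}(\hat\beta)$.

In any Lagrangian representation, $v$ has even multiplicity $k$. Indeed, on its isotypic component $J=J_0\otimes J'$, and $J^2=1$ forces the antilinear map $J'$ of $\mathbb C^k$ to have square $-1$. So $v$ has even multiplicity in $v''$ and odd multiplicity in $v\oplus v''$. The latter is therefore not Lagrangian.

For the example, let $e_1,\dots,e_6$ be anticommuting orthogonal operators on $\mathbb R^8$ with $e_j^2=-1$. They generate the Clifford algebra $M_8(\mathbb R)$. Identify $\mathbb R^8$ with $\mathbb C^4$ using $i=e_1\cdots e_6$. Each $e_j$ is then antiunitary.

Put $u_j=e_je_{j+1}^{-1}$ for $1\le j\le4$, and $u_5=e_5e_1^{-1}$. Their product is $1$. Each $u_j$ has square $-1$ and anticommutes with its cyclic neighbours, so its spectrum is $(i,i,-i,-i)$. Together with $i$, they generate the even Clifford algebra $M_4(\mathbb C)$, so $u$ is irreducible. Finally, $J=e_1$ satisfies (5) and has square $-1$. So $[u]$ is fixed by $\hat\beta$ and is not Lagrangian. ∎

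**Lemma 6.1.** *If $\prod\det C_j'=1$ and $R_{C'\oplus C'}\neq\emptyset$, then $R_{C'}\ne\emptyset$.*

*Proof.* Rescale so that $C'_j\subset SU(m)$. Write $Y(C')$ and $Y$ for the spaces of Section 3 attached to $C'$ and $C'\oplus C'$, using the trace forms.

Take $x\in\prod C_j'$ and a smooth path in $SU(m)$ from $1$ to $\mu(x)$. Its double deforms to a point of $R_{C'\oplus C'}$, because $SU(2m)$ is simply connected. So for large $N$, its sample $y_1$ satisfies $y_1\oplus y_1\in Y^\circ$.

Let $y'$ minimize $E$ on the component of $\{E<E(y_1)+1\}\subset Y(C')$ containing $y_1$. For large $N$, doubling maps this component into $Y^\circ$. So $y=y'\oplus y'$ is a critical point in $Y^\circ$.

Suppose $E(y)>0$. Then $V_y\ne0$ by Corollary 3.2. The stabilizer of $y$ contains $1\otimes U(2)$, whose centre acts trivially on $Y$. So $V_y$ is a representation of $SO(3)$. It therefore has a non-zero vector fixed by the diagonal torus of $U(2)$.

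Near $y$, the fixed set of this torus is $Y(C')\times Y(C')$, on which $E$ has a local minimum at $y$. This contradicts the negativity of the Hessian on $V_y$. Hence $E(y')=0$, that is, $y'\in R_{C'}$. ∎

**Proof of Theorem 3(b).** Write $R=R_C$. Since $R$ has no reducible points, Lemma 6.1 excludes a splitting $C=C'\oplus C'$ with $\prod\det C'_j=1$. A splitting as in Theorem 4 with $2m<n$ would also give a reducible point. Hence $\mathrm{Fix}(\hat\beta)=\mathcal L_C$.

Let $Z=U(1)$ be the centre. We find a class $y\in H^2_G(R)$ that restricts on every orbit to the generator of $H^2_G(G/Z)=H^2(BZ)$.

If some $C_j$ has an eigenvalue of odd multiplicity, take the first Chern class of the corresponding eigenbundle.

Otherwise $n$ is even and $C=C'\oplus C'$ with $\prod\det C'_j=-1$. In the notation of Lemma 5.3, the loops $s\mapsto e^{sA_1}\cdots e^{sA_l}$ then have odd winding number $d=\sum\operatorname{tr}A_j/2\pi i$. As clutching functions, they define a $G$-equivariant bundle of rank $n$ on $S^2\times R$. It has degree $\pm d$ on $S^2$, and $Z$ acts on it by scalars. Following [AB], take $y=c_2/[S^2]$. It restricts to $(n-1)d$ times the generator, and $(n-1)d$ is odd.

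By purity, $y$ lifts to $H^2_{\hat G}(R)$. The orbit $G/Z$ of a point of $R^t$ is pure, by (P1) for $Z$. So, by naturality, $\kappa(y)$ restricts there to the generator of $H^1(BO(1))$.

The maps of Borel constructions
$$R_{\hat G}\to(\mathcal M_C)_{\langle t\rangle},\qquad (R^t)_{O(n)}\to\mathcal L_C$$
have fibres $BU(1)$ and $BO(1)$. The powers of these two classes show that Leray–Hirsch applies to both. So both pull-backs are injective, and the Poincaré series of the total spaces are those of the bases divided by $1-q^2$ and by $1-q$.

Since $\rho$ is injective for $R$, it follows that
$$\rho:H^m_{\langle t\rangle}(\mathcal M_C)\to\bigoplus_{2j\le m}H^j(\mathcal L_C)$$
is injective. Let $p(q)$ be the Poincaré polynomial of $\mathcal L_C$. The target has Poincaré series $p(q^2)/(1-q)$. By purity of $R$, the source has Poincaré series
$$(1-q^2)\cdot\frac1{1-q}\cdot\frac{p(q^2)}{1-q^2}=\frac{p(q^2)}{1-q}.$$
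So $\rho$ is bijective. By Lemma 5.1, $\mathcal M_C$ is a conjugation space. ∎
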